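\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
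\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact Realization of Gradient Young Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of finding a vector-valued map with affine boundary values whose gradient has a given distribution. The theorem of Kinderlehrer and Pedregal describes the weak limits of gradient distributions by Jensen's inequality for quasiconvex functions, but such a limit need not be attained by any map. Our main result concerns measures on a box of matrices that are comparable to Lebesgue measure near its boundary. It states that such a measure is attained exactly, by a Lipschitz map, as soon as Jensen's inequality is strict for all quasiconvex functions other than the null Lagrangians. In particular, among bounded densities, the gradient distributions and the gradient Young measures have the same interior. A second part shows that every compactly supported homogeneous gradient Young measure is attained after adding Gaussian noise of arbitrarily small variance, and every laminate after adding arbitrarily small uniform noise. As applications, we characterize the nondegenerate Gaussian gradient distributions of maps on planar domains and construct isometric maps whose differential is uniformly distributed on the orthogonal group.
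\end{abstract}

\section{Introduction}

Let $u$ be an $\R^m$-valued Sobolev map on a bounded domain in $\R^n$ which agrees with a linear map $x\mapsto Ax$ on the boundary. Evaluating $\nabla u$ at a uniformly distributed point yields a random matrix, and we denote its law by $\nu_u$. This law determines every energy of the form $\int W(\nabla u)\,dx$, and in models of microstructure it records the volume fractions of the phases. The \emph{realization problem} is the inverse question: given a probability measure $\nu$, is there a map with $\nu_u=\nu$? If so, we say that $\nu$ is \emph{attained}.

The relaxed version of this question has a classical answer. Weak limits of the laws $\nu_{u_j}$ of uniformly Lipschitz maps are called homogeneous gradient Young measures. Kinderlehrer and Pedregal \cite{KP} proved that they are the compactly supported measures with $\int f\,d\nu\ge f(A)$ for all quasiconvex functions $f$. Passing to the limit genuinely enlarges the class: the simplest laminates are not attained, and some Young measures on four matrices cannot be realized even if the boundary condition is dropped; see \cite{BJ,CK}. For $m=1$ the realization problem can be solved by convex geometry. Minkowski's existence theorem \cite{Schneider}, applied to the region under the graph of a concave function, together with a covering argument, realizes every integrable law that is not carried by a hyperplane. This route is not available for $m\ge2$, and to our knowledge no general sufficient condition has been found in that case.

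The closest earlier results come from convex integration \cite{Gromov,DM,MS,Kirchheim}. That theory provides maps whose gradient lies in a given \emph{set}, and it controls the \emph{law} approximately. M\"uller and \v{S}ver\'ak \cite{MS} realize laminates of finite order with the correct weights, each atom being spread over a small ball. Astala, Faraco and Sz\'ekelyhidi \cite{AFS} and Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX} obtain two-sided estimates for the distribution of maps modeled on infinite laminates. Alberti's theorem \cite{Alberti} prescribes a gradient outside a set of small measure. In each case an error remains in the law. Moreover, constructions by lamination cannot reach all gradient Young measures, by \v{S}ver\'ak's example \cite{Sverak}.

The first part of this paper shows that the error can be removed whenever Jensen's inequality is strict. Theorem~\ref{th:main} treats measures on a box that are comparable to Lebesgue measure near its boundary and arbitrary elsewhere. For these, Jensen's inequality is necessary for attainment, and it is sufficient if equality holds only for the null Lagrangians, where it is forced. It follows that the attained densities and the densities of Young measures have the same interior in $L^\infty$, and that this interior is dense (Corollary~\ref{co:interior}). In this sense there is no obstruction to attainment other than Jensen's inequality, except on the boundary of the set of Young measures. The measures need not be laminates.

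The proof refines a piecewise affine map infinitely often, so that the gradients form a martingale, as in \cite{Kirchheim}. A refinement can only increase the integrals of quasiconvex functions. Hence, a single step that overshoots the target for a single test function can never be repaired. We therefore keep the current law below the target by a margin, and we show that this margin absorbs the error of the next step for all test functions at once. The result is a general criterion, Theorem~\ref{th:criterion}, which plays the role for laws that in-approximations \cite{Gromov,MS} play for sets. The individual steps are found by a separation argument in the manner of \cite{KP,Strassen}. An exact realization problem of a similar flavor, for radial boundary distributions of analytic functions, was solved by Bishop \cite{Bishop}; see also Sundberg \cite{Sundberg}.

The margin has to be quantitative, whereas the hypothesis of Theorem~\ref{th:main} is qualitative. We bridge this by a compactness argument whose pattern is known from dual attainment in martingale transport and Skorokhod embedding \cite{BNT,BNS}: one admits test functions that are merely integrable, normalizes them by functions that do not affect the inequality, and passes to the limit using a lower bound. In those works the lower bound comes from a supporting line of a convex function. Quasiconvex functions need not have supporting hyperplanes. Instead, we use that their negative parts are integrable to a higher power, a consequence of the Loomis--Whitney inequality.

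The second part applies the criterion to other targets. Theorem~\ref{th:noise} shows that every compactly supported gradient Young measure is attained after convolution with an arbitrarily narrow Gaussian, or after adding finitely many atoms of arbitrarily small total mass. For laminates, uniform noise on an arbitrarily small cube suffices; this upgrades the solvability of open differential inclusions \cite{MS} from the support to the exact law. We also decide which Gaussian laws are attained, up to the boundary of an explicit cone of covariances and completely for nondegenerate laws with $\min(m,n)\le2$. Finally, we realize the uniform distribution on the linear isometries. We do not classify the measures for which Jensen's inequality is degenerate; some of them are attained and some are not.

Section~\ref{se:problem} fixes the setting and states the main theorem. The realization criterion is established in Section~\ref{se:below}, and Section~\ref{se:gap} contains the compactness argument and the proof of the main theorem. Small perturbations of Young measures are treated in Section~\ref{se:noise}, Gaussian and isometric gradients in Section~\ref{se:examples}. Section~\ref{se:counter} collects counterexamples.

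\section{The Realization Problem}\label{se:problem}

Let $m\ge1$ and $n\ge2$. We write $\M=\R^{m\times n}$ and $N=mn$. A \emph{box} in $\M$ is a product of $N$ bounded open intervals. We set $I_r=[-r,r]^{m\times n}$ and denote by $\gamma_r$ the uniform distribution on $I_r$. Let $D=(0,1)^n$, and let $\nu_u$ be the image of Lebesgue measure on $D$ under $\nabla u$.

\begin{definition}
A probability measure $\nu$ on $\M$ with barycenter $A$ is \emph{attained} if $\nu=\nu_u$ for a map $u$ with $u-Ax\in W^{1,1}_0(D;\R^m)$. It is a \emph{Young measure} if it is the weak limit of laws $\nu_{u_j}$, where the $u_j$ are uniformly Lipschitz and equal to $Ax$ on $\partial D$.
\end{definition}

Thus, our Young measures are always homogeneous, of gradient type, and compactly supported. If $\nu_u$ has compact support, then $u$ is Lipschitz. The choice of the cube is no restriction. Any bounded open set $\Omega\subset\R^n$ is, up to a nullset, a countable disjoint union of open cubes. Placing a rescaled copy of $u-Ax$ in each of them gives a map on $\Omega$ with affine boundary values and the same gradient law. We refer to this as \emph{filling} $\Omega$ with $u$.

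A Lipschitz map on $\bar D$ is \emph{piecewise affine} if it is affine on each of countably many disjoint open sets which cover $D$ up to a nullset. Given an open set $U\subseteq\M$ and $B\in U$, let $\cL_U(B)$ be the set of laws $\nu_u$ of piecewise affine maps with $u=Bx$ on $\partial D$ and $\nabla u$ taking values in a compact subset of $U$. This set contains $\delta_B$. It is convex, as one sees by filling two slabs of $D$.

\begin{definition}
A continuous function $f:U\to\R$ is \emph{quasiconvex on $U$} if $\int f\,d\lambda\ge f(B)$ for all $B\in U$ and $\lambda\in\cL_U(B)$. The set of these functions is denoted by $\cQ(U)$.
\end{definition}

We impose no growth condition, and $f$ need not extend beyond $U$. Convex functions are quasiconvex. Let $\cN$ be the finite-dimensional space of \emph{null Lagrangians}, spanned by the constants and the minors of all orders. Then $\int L\,d\lambda=L(B)$ for $L\in\cN$ and $\lambda\in\cL_U(B)$, so that $\cN\subseteq\cQ(U)$. Conversely, a function on $\M$ which is affine along all lines of rank-one direction belongs to $\cN$; see \cite[Theorem~5.20]{Dacorogna} for both facts. For a probability measure $\nu$ with barycenter $A$ we define the \emph{Jensen gap}
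\[
J_\nu(f)=\int f\,d\nu-f(A).
\]

\begin{theorem}\label{th:main}
Let $U$ be a box and let $\nu$ be a probability measure on $\bar U$. Suppose that there are a compact set $K_0\subset U$ and constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:regular}
c_0|E|\le\nu(E)\le C_0|E|\quad\mbox{for all Borel sets }E\subseteq\bar U\setminus K_0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\nu$ is attained, or merely a Young measure, then $J_\nu(f)\ge0$ for all $f\in\cQ(U)\cap L^1(U)$.
\item[(ii)] Conversely, if $J_\nu(f)\ge0$ for all $f\in\cQ(U)\cap L^1(U)$, with equality only for $f\in\cN$, then $\nu$ is attained by a Lipschitz map.
\end{enumerate}
\end{theorem}

We call $\nu$ \emph{strict} if it satisfies the hypothesis in (ii). The next result shows that strictness is the natural condition. Fix $A\in U$ and let $\cE$ be the affine space of all $\rho\in L^\infty(U)$ with $\int L\rho\,d\xi=L(A)$ for all $L\in\cN$. Let $\cH\subseteq\cE$ consist of the densities of Young measures and $\cD\subseteq\cH$ of the densities of attained measures.

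\begin{corollary}\label{co:interior}
The sets $\cD$ and $\cH$ have the same interior in $\cE$ for the $L^\infty$-norm. It consists of the strict densities that are bounded away from zero, and it is dense in $\cH$.
\end{corollary}

The proofs are given in Section~\ref{se:gap}. We conclude this section with two standard tools. Let $\cR(U)$ be the set of \emph{rank-one convex} functions $f:U\to\R$, meaning that $f$ is convex on every segment $[B_1,B_2]\subset U$ with $\operatorname{rank}(B_1-B_2)=1$. Consider such a segment and $B=tB_1+(1-t)B_2$. By \cite[Lemma~3.1]{MS}, the measure $t\delta_{B_1}+(1-t)\delta_{B_2}$ is a weak limit of elements of $\cL_U(B)$ supported in a fixed compact subset of $U$. In particular, $\cQ(U)\subseteq\cR(U)$.

As the coordinate directions have rank one, every $f\in\cR(U)$ is convex in each entry separately, and hence continuous. Moreover, for every compact $K\subset U$ there is $C=C(K,U)$ with
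\begin{equation}\label{eq:local}
\sup_K|f|+\Lip(f;K)\le C\int_U|f|\,d\xi,\qquad f\in\cR(U).
\end{equation}
Indeed, $f$ is dominated by its means over small cubes, which gives an upper bound $M$ near $K$. The function $M-f$ is nonnegative and separately concave. Changing one coordinate at a time, we see that its values on a small cube are comparable to each other, and thus to their mean. This bounds $|f|$ near $K$, and convexity then bounds the slopes along coordinate lines.

\section{Approximation from Below}\label{se:below}

In this section $U\subseteq\M$ is any open set and $A\in U$. For compact $K\subset U$ we write
\[
[f]_K=\min_{L\in\cN}\,\max_K|f-L|.
\]
All realization results in this paper are derived from the following criterion.

\begin{theorem}\label{th:criterion}
Let $\nu_k$, $k\ge1$, be probability measures with barycenter $A$ and compact support in $U$, and set $J_k=J_{\nu_k}$. Suppose that
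\begin{enumerate}
\item[(a)] $0\le J_k(f)\le J_{k+1}(f)$ for all $k$ and $f\in\cQ(U)$;
\item[(b)] for every compact $K\subset U$ there are $k$ and $C$ such that $[f]_K\le CJ_k(f)$ for all $f\in\cQ(U)$;
\item[(c)] $\nu_k\to\nu$ weakly and $\sup_k\int|\xi|^2\,d\nu_k<\infty$.
\end{enumerate}
Then $\nu$ is attained.
\end{theorem}

We first describe a single refinement. Any $\lambda\in\cL_U(B)$ is purely atomic, say $\lambda=\sum_ip_i\delta_{B_i}$ with distinct $B_i$. A \emph{splitting} of $\lambda$ is a measure
\[
\lambda'=\sum_ip_i\lambda_i,\quad\mbox{where }\lambda_i\in\cL_U(B_i)\mbox{ for all }i\mbox{ and }\lambda_i=\delta_{B_i}\mbox{ for all but finitely many }i.
\]
The splittings of $\lambda$ form a convex set. Suppose that $\lambda=\nu_u$. Filling each affine piece of $u$ with gradient $B_i$ by a map with law $\lambda_i$, we obtain a piecewise affine map $u'$ with $\nu_{u'}=\lambda'$ and the same boundary values. In particular, $\lambda'\in\cL_U(B)$. The pieces of $u'$ refine those of $u$, and on each piece of $u$ the mean of $\nabla u'$ equals $\nabla u$.

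\begin{lemma}\label{le:envelope}
Let $g:U\to\R$ be continuous and bounded from below, and set $\hat g(B)=\inf\{\int g\,d\lambda:\lambda\in\cL_U(B)\}$. Then $\hat g\le g$ and $\hat g\in\cQ(U)$. Moreover, for $\lambda\in\cL_U(B)$,
\begin{equation}\label{eq:envelope}
\int\hat g\,d\lambda=\inf\Big\{\int g\,d\lambda':\ \lambda'\mbox{ is a splitting of }\lambda\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\inf g\le\hat g\le g$. If $\lambda\in\cL_U(B)$ and $B'$ is close to $B$, the translate of $\lambda$ by $B'-B$ belongs to $\cL_U(B')$. Hence $\hat g$ is upper semicontinuous. To obtain \eqref{eq:envelope}, choose nearly optimal measures $\lambda_i$ at finitely many atoms carrying most of the mass, and use that $g$ and $\hat g$ are bounded on $\supp\lambda$. Since splittings belong to $\cL_U(B)$, it follows that $\int\hat g\,d\lambda\ge\hat g(B)$. Together with upper semicontinuity and the approximation of two-point measures recalled in Section~\ref{se:problem}, this shows that $\hat g$ is rank-one convex. Thus $\hat g$ is continuous and belongs to $\cQ(U)$.
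\end{proof}

\begin{lemma}\label{le:duality}
Let $\lambda\in\cL_U(A)$ and let $\sigma$ be a probability measure with compact support in $U$ such that $\int f\,d\lambda\le\int f\,d\sigma$ for all $f\in\cQ(U)$. Let $w:U\to[0,\infty)$ be continuous. Then there are splittings $\lambda^{i}$ of $\lambda$ with $\lambda^{i}\to\sigma$ weakly and $\int w\,d\lambda^{i}\le\int w\,d\sigma+1$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_q$ be bounded continuous functions on $\M$. The vectors
\[
\Big(\int g_1\,d\lambda',\dots,\int g_q\,d\lambda',\ \int w\,d\lambda'+s\Big),
\]
where $\lambda'$ is a splitting of $\lambda$ and $s\ge0$, form a convex subset of $\R^{q+1}$. We claim that its closure contains $(\int g_1\,d\sigma,\dots,\int g_q\,d\sigma,\int w\,d\sigma)$. If not, separation yields a function $g=\sum_j\alpha_jg_j+\beta w$ with $\beta\ge0$ such that $\inf_{\lambda'}\int g\,d\lambda'>\int g\,d\sigma$. As $g$ is bounded from below, Lemma~\ref{le:envelope} gives
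\[
\int\hat g\,d\lambda>\int g\,d\sigma\ge\int\hat g\,d\sigma
\]
with $\hat g\in\cQ(U)$, contradicting the assumption. It remains to apply the claim to the initial segments of a countable family that determines weak convergence.
\end{proof}

In the setting of Theorem~\ref{th:criterion}, we call $\lambda\in\cL_U(A)$ \emph{subordinate} if there are $\theta\in[0,1)$ and $k$ such that $J_\lambda\le\theta J_k$ on $\cQ(U)$. The main point is that this property can be preserved while moving close to the target. Let $d$ be the bounded Lipschitz metric for weak convergence on $\M$.

\begin{proposition}\label{pr:step}
Assume (a)--(c). If $\lambda$ is subordinate and $\eta>0$, then $\lambda$ has a subordinate splitting $\lambda'$ with $d(\lambda',\nu)<\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalization.} Let $K_1,K_2,\dots$ be compact sets with nonempty interior and union $U$, each contained in the interior of the next. Given $f\in\cQ(U)$, let $L_f\in\cN$ attain $[f]_{K_1}$ and set $h_f=f-L_f$. If $L$ attains $[f]_{K_j}$, then $|L-L_f|\le2[f]_{K_j}$ on $K_1$. All norms on $\cN$ are equivalent, so $\max_{K_j}|h_f|$ is bounded by a multiple of $[f]_{K_j}$, with a constant independent of $f$. In view of \eqref{eq:local} and (b), there are $C_j$ and $k_j$ such that
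\begin{equation}\label{eq:shell}
\max_{K_j}|h_f|+\Lip(h_f;K_j)\le C_jJ_{k_j}(f),\qquad f\in\cQ(U).
\end{equation}
We fix a continuous function $w\ge0$ on $U$ with $w\ge jC_j$ on $K_j\setminus K_{j-1}$ for all $j\ge2$.

\emph{Step 2: An intermediate target.} Let $J_\lambda\le\theta J_k$. Choose $k'\ge k$ large and $\delta\in(0,1)$ small, so that
\[
\sigma=(1-\delta)\nu_{k'}+\delta\lambda
\]
satisfies $d(\sigma,\nu)<\eta/2$. With $\eps=\delta(1-\theta)/3$, condition (a) implies
\begin{equation}\label{eq:margin}
J_\lambda\le J_\sigma\le(1-3\eps)J_{k'}\quad\mbox{on }\cQ(U).
\end{equation}
By Lemma~\ref{le:duality} there are splittings $\lambda^i\to\sigma$ of $\lambda$ with $\int w\,d\lambda^i\le M:=\int w\,d\sigma+1$.

\emph{Step 3: The margin absorbs the error.} Choose $l$ such that $\supp\sigma\subseteq K_l$ and $M/l\le\eps$. Let $0\le\chi\le1$ be a Lipschitz function which equals $1$ on $K_l$ and is supported in the interior of $K_{l+1}$. Both $J_{\lambda^i}$ and $J_\sigma$ vanish on $\cN$, because they are nonnegative at $L$ and at $-L$. Therefore,
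\[
J_{\lambda^i}(f)-J_\sigma(f)=\int\chi h_f\,d(\lambda^i-\sigma)+\int(1-\chi)h_f\,d\lambda^i .
\]
By \eqref{eq:shell}, the first term is at most $C\,d(\lambda^i,\sigma)J_{k_{l+1}}(f)$, where $C$ depends neither on $i$ nor on $f$. Fix $i$ with $C\,d(\lambda^i,\sigma)\le\eps$ and $d(\lambda^i,\sigma)<\eta/2$. The support of $\lambda^i$ is contained in some $K_{l'}$ with $l'>l$. Let $k''=\max(k',k_1,\dots,k_{l'})$. The second term is then at most
\[
\sum_{j=l+1}^{l'}C_j\,\lambda^i(K_j\setminus K_{j-1})\,J_{k_j}(f)\le\frac1l\int w\,d\lambda^i\;J_{k''}(f)\le\eps J_{k''}(f).
\]
Together with \eqref{eq:margin}, we obtain $J_{\lambda^i}\le(1-\eps)J_{k''}$ on $\cQ(U)$. Thus $\lambda'=\lambda^i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
The law $\delta_A$ of $u_0=Ax$ is subordinate. Applying Proposition~\ref{pr:step} repeatedly, we obtain piecewise affine maps $u_j$, each refining its predecessor, whose laws are subordinate and satisfy $d(\nu_{u_j},\nu)<1/j$. The gradients $\nabla u_j$ form a martingale on $D$ for the filtration generated by the affine pieces. Since $|\xi|^2\in\cQ(U)$, subordination and (c) show that this martingale is bounded in $L^2$. Hence it converges in $L^2$, and $u_j-Ax$ converges in $W^{1,2}_0(D;\R^m)$ to a limit $u-Ax$. Strong convergence of the gradients yields $\nu_u=\lim_j\nu_{u_j}=\nu$.
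\end{proof}

Condition (b) is local in the following sense.

\begin{lemma}\label{le:chain}
If $K,K'$ are compact sets whose interiors intersect, there is $C$ such that $[f]_{K\cup K'}\le C([f]_K+[f]_{K'})$ for all continuous $f$. Consequently, if $U$ is connected and (a) holds, it suffices to check (b) for one compact neighborhood of each point of $U$.
\end{lemma}

\begin{proof}
The best approximations of $f$ on $K$ and $K'$ differ by at most $[f]_K+[f]_{K'}$ on $K\cap K'$. By equivalence of norms on $\cN$, they differ by at most a fixed multiple of this on $K'$. For the second claim, cover a given compact set by finitely many of the neighborhoods, adding some if necessary so that the union of their interiors is connected, and apply the first claim repeatedly.
\end{proof}

\section{The Jensen Gap}\label{se:gap}

Our next aim is to turn the strictness of Jensen's inequality into an estimate. Unless stated otherwise, $U$ is a box and $\|\cdot\|_p$ is the norm of $L^p(U)$. We write $\|f\|_{\cN}=\min_{L\in\cN}\|f-L\|_1$. A bounded sequence in $L^1(U)$ may concentrate at the boundary, but for rank-one convex functions this can only happen to the positive parts.

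\begin{lemma}\label{le:negative}
There is $C$ such that $\|f^-\|_{N/(N-1)}\le C\|f\|_1$ for all $f\in\cR(U)$.
\end{lemma}

\begin{proof}
Let $\phi$ be convex on an interval of length $\ell$ and let $x$ be a point of the interval. On one side of $x$, say to the right, the interval has length at least $\ell/2$. Averaging the inequality $\phi(x)\ge2\phi(x+s/2)-\phi(x+s)$ over $s\in(0,\ell/2)$ shows that $\phi^-(x)$ is at most $10$ times the mean of $|\phi|$.

Let $a_i(\xi)$ be the mean of $|f|$ over the $i$-th coordinate segment of $U$ through $\xi$. Then $f^-\le10a_i$ for $1\le i\le N$, and hence $(f^-)^{N/(N-1)}\le C\prod_ia_i^{1/(N-1)}$. As $a_i$ does not depend on the $i$-th coordinate, the Loomis--Whitney inequality in the form of Gagliardo \cite{Gagliardo} gives
\[
\int_U\prod_ia_i^{1/(N-1)}\,d\xi\le C\prod_i\|a_i\|_1^{1/(N-1)}=C\|f\|_1^{N/(N-1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:coercive}
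Let $\nu$ satisfy \eqref{eq:regular} and let $\cC$ be either $\cQ(U)\cap L^1(U)$ or $\cR(U)\cap L^1(U)$. Suppose that $J_\nu\ge0$ on $\cC$, with equality only on $\cN$. Then there is $c>0$ such that
\[
J_\nu(f)\ge c\|f\|_{\cN},\qquad f\in\cC.
\]
\end{proposition}

\begin{proof}
Note that the barycenter $A$ lies in $U$ and that $J_\nu$ vanishes on $\cN$. If the claim fails, there are $f_j\in\cC$ with $\|f_j\|_1=\|f_j\|_{\cN}=1$ and $J_\nu(f_j)\to0$. By \eqref{eq:local}, a subsequence converges locally uniformly to a function $f$. The defining inequalities of $\cC$ only involve compact subsets of $U$, and $f$ is integrable by Fatou's lemma. Hence $f\in\cC$.

We have $(f_j-f)^-\le f^++f_j^-$, so these functions are uniformly integrable by Lemma~\ref{le:negative} and tend to zero in $L^1(U)$. Using uniform convergence on $K_0\cup\{A\}$ and both bounds in \eqref{eq:regular}, we obtain
\[
J_\nu(f_j)\ge J_\nu(f)+c_0\|f_j-f\|_1-o(1).
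\]
As $J_\nu(f)\ge0$, it follows that $J_\nu(f)=0$ and $f_j\to f$ in $L^1(U)$. The first fact gives $f\in\cN$, and the second then contradicts $\|f_j\|_{\cN}=1$.
\end{proof}

\begin{lemma}\label{le:product}
Let $\pi=\pi_1\otimes\dots\otimes\pi_N$ be a product probability measure on $U$ whose density is bounded and bounded away from zero. Then $J_\pi\ge0$ on $\cR(U)\cap L^1(U)$, with equality only on $\cN$.
\end{lemma}

\begin{proof}
Single out a coordinate $i$ and write $\xi=(\xi',x)$ and $\pi=\pi'\otimes\pi_i$. Jensen's inequality in the other coordinates, one at a time, yields
\[
J_\pi(f)\ge\int\Big(\int f(\xi',x)\,\pi_i(dx)-f(\xi',A_i)\Big)\pi'(d\xi')\ge0 .
\]
If $J_\pi(f)=0$, then $f$ is affine on almost every segment in direction $i$, and on all of them by continuity. As $i$ was arbitrary, $f$ is a polynomial of degree at most one in each entry.

Let $R=a\otimes b$, and let $\tilde R$ be obtained by multiplying the entries of $a$ and $b$ with independent uniform signs. At any point of $U$, the mixed terms cancel in expectation and
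\[
E\big[D^2f(\tilde R,\tilde R)\big]=\sum_{i,j}a_i^2b_j^2\,\frac{\partial^2f}{\partial\xi_{ij}^2}=0 .
\]
Each value of $D^2f(\tilde R,\tilde R)$ is nonnegative by rank-one convexity, so $D^2f(R,R)=0$ on $U$. This polynomial identity extends to $\M$, and therefore $f\in\cN$.
\end{proof}

Combining Lemma~\ref{le:product}, Proposition~\ref{pr:coercive} and \eqref{eq:local}, we obtain a local estimate that will be used in Sections~\ref{se:noise} and~\ref{se:examples}. Its constant does not depend on $B$ because $\cN$ is invariant under translations.

\begin{corollary}\label{co:local}
Let $0<r'<r$. There is $c>0$ such that
\[
\int f(B+\zeta)\,\gamma_r(d\zeta)-f(B)\ge c\,[f]_{B+I_{r'}}
\]
whenever $B\in\M$ and $f$ is rank-one convex on an open set containing $B+I_r$.
\end{corollary}

The measures $\nu_k$ for Theorem~\ref{th:main} will be obtained by shrinking $\nu$. Shrinking need not decrease the integral of a quasiconvex function, but the defect can be controlled. When $0\in U$ and $0<t\le1$, we write $f_t(\xi)=f(t\xi)$.

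\begin{lemma}\label{le:shrink}
Let $0\in U$ and let $\nu$ satisfy \eqref{eq:regular}. There is $C$ such that
\[
\int h_t\,d\nu\le\int h\,d\nu+C(1-t)\|h\|_1
\]
for all $h\in\cR(U)\cap L^1(U)$ and $t\in(0,1]$.
\end{lemma}

\begin{proof}
For $\xi\in K_0$ we have $|h(t\xi)-h(\xi)|\le C(1-t)\|h\|_1$, by \eqref{eq:local} applied to the convex hull of $K_0\cup\{0\}$. To treat the remaining part, let $S\subseteq\{1,\dots,N\}$ and let $\xi_S$ be the matrix obtained by setting the entries of $\xi$ outside $S$ to zero. Separate convexity gives
\[
h(t\xi)\le\sum_St^{|S|}(1-t)^{N-|S|}h(\xi_S)\le h(\xi)+N(1-t)|h(\xi)|+(1-t)\sum_{|S|<N}h^+(\xi_S).
\]
Fix $r>0$ with $I_r\subset U$. Then $h^+(\xi_S)$ is at most the mean of $|h|$ as the entries outside $S$ range over $[-r,r]$. Thus $\int_Uh^+(\xi_S)\,d\xi\le C\|h\|_1$. It remains to integrate over $U\setminus K_0$, where $\nu$ has density at most $C_0$.
\end{proof}

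For the necessity of Jensen's inequality, we need to generate a Young measure without leaving the domain of the test function. We use the following truncation theorem of M\"uller \cite[Theorem~2]{Muller}. Let $K\subset\M$ be compact and convex, and let $u_j\in W^{1,1}_{\rm loc}(\R^n;\R^m)$ satisfy $\int\dist(\nabla u_j,K)\,dx\to0$. Then there are Lipschitz maps $v_j$ with $\|\dist(\nabla v_j,K)\|_\infty\to0$ and $|\{u_j\ne v_j\}|\to0$.

\begin{lemma}\label{le:young}
Let $U$ be any convex open set and let $\nu$ be a Young measure with support in $U$. Then $J_\nu\ge0$ on $\cQ(U)$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $\supp\nu$; it contains the barycenter $A$. Let $(u_j)$ generate $\nu$ and extend $u_j$ by $Ax$ outside $D$. After filling $D$ with small copies, we may assume that $u_j\to Ax$ uniformly. The truncations $v_j$ are uniformly Lipschitz, converge uniformly to $Ax$, and satisfy $\nu_{v_j}\to\nu$. Choose $\chi_j\in C_c^\infty(D;[0,1])$ such that $|\{\chi_j=1\}|\to1$ and $\|\nabla\chi_j\|_\infty\|v_j-Ax\|_\infty\to0$. The maps $Ax+\chi_j(v_j-Ax)$ still generate $\nu$. As $K$ is convex, the distance of their gradients from $K$ tends to zero uniformly. Both properties are preserved if we mollify at a sufficiently small scale and then interpolate on a sufficiently fine regular triangulation. Thus $\nu$ is a weak limit of elements of $\cL_U(A)$ supported in a fixed compact subset of $U$, and the claim follows.
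\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After a translation we may assume that $A=0\in U$. For $t\in(0,1)$, let $\nu^t$ be the image of $\nu$ under $\xi\mapsto t\xi$. Its support is a compact subset of $U$. If $f\in\cQ(U)$, then $f_t$ is a bounded element of $\cQ(U)$ and $J_{\nu^t}(f)=J_\nu(f_t)$.

(i) If $\nu$ is a Young measure, so is $\nu^t$, and Lemma~\ref{le:young} shows that $J_\nu(f_t)\ge0$. If $f$ is integrable, then $f_t\to f$ locally uniformly and in $L^1(U)$ as $t\uparrow1$. The upper bound in \eqref{eq:regular} now yields $J_\nu(f)\ge0$. We note that the lower bound was not used.

(ii) By Proposition~\ref{pr:coercive},
\begin{equation}\label{eq:coercive}
J_{\nu^t}(f)=J_\nu(f_t)\ge c\|f_t\|_{\cN},\qquad f\in\cQ(U).
\end{equation}
Let $0<t<s<1$ and $h=f_s-L$, where $L\in\cN$ attains $\|f_s\|_{\cN}$. The space $\cN$ is invariant under dilations and $J_\nu$ vanishes on it. Hence Lemma~\ref{le:shrink} and \eqref{eq:coercive} give, with $\kappa=C/c$,
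\[
J_\nu(f_t)=J_\nu(h_{t/s})\le J_\nu(h)+C(1-t/s)\|h\|_1\le\big(1+\kappa(1-t/s)\big)J_\nu(f_s)\le(s/t)^\kappa J_\nu(f_s).
\]
That is, $t\mapsto t^\kappa J_{\nu^t}(f)$ is nondecreasing. Let $t_k\uparrow1$ and define
\[
\nu_k=t_k^\kappa\,\nu^{t_k}+(1-t_k^\kappa)\,\delta_0 .
\]
These measures satisfy (a) and (c) of Theorem~\ref{th:criterion}. Any compact $K\subset U$ is contained in $t_kU$ for some $k$. Applying \eqref{eq:local} on $t_kU$, we see that $[f]_K$ is bounded by a multiple of $\|f_{t_k}\|_{\cN}$, so that (b) follows from \eqref{eq:coercive}. Thus $\nu$ is attained, and the map is Lipschitz because $U$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:interior}]
We identify densities with measures. Let $\rho\in\cE$ be strict and bounded away from zero, and let $\sigma\in L^\infty(U)$ annihilate $\cN$. By Proposition~\ref{pr:coercive},
\[
J_{\rho+\sigma}(f)\ge(c-\|\sigma\|_\infty)\|f\|_{\cN},\qquad f\in\cQ(U)\cap L^1(U).
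\]
For small $\sigma$, Theorem~\ref{th:main} shows that $\rho+\sigma\in\cD$. Hence $\rho$ is in the interior of $\cD$.

Conversely, let $\rho$ be in the interior of $\cH$, and let $\Pi$ be the orthogonal projection onto $\cN$ in $L^2(U)$. If $E\subset U$ has sufficiently small measure, then $\|\Pi\1_E\|_\infty\le1/2$. There is $\eps>0$ such that $\rho+\eps(\Pi\1_E-\1_E)\ge0$ for all these sets, and it follows that $\rho\ge\eps/2$. If $f\in\cQ(U)\cap L^1(U)$ is not in $\cN$, the Hahn--Banach theorem yields $\sigma\in L^\infty(U)$ annihilating $\cN$ with $\int f\sigma\,d\xi<0$. After scaling, $\rho+\sigma\in\cH$, and Theorem~\ref{th:main}\,(i) gives $J_\rho(f)>J_{\rho+\sigma}(f)\ge0$. Thus $\rho$ is strict.

Finally, let $\rho\in\cH$ and let $\pi$ be a product density with barycenter $A$ as in Lemma~\ref{le:product}. The proof of Theorem~\ref{th:main}\,(i) shows that $J_\rho\ge0$. Therefore $(1-\eps)\rho+\eps\pi$ is strict and bounded away from zero for all $\eps\in(0,1)$.
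\end{proof}

\section{Small Perturbations of Young Measures}\label{se:noise}

We now turn to Young measures without any regularity. A \emph{laminate of finite order} is obtained from $\delta_A$ in finitely many steps. Each step replaces an atom, or a part of it, by a two-point measure with the same mass and barycenter whose points differ by a matrix of rank one. A \emph{laminate} is a weak limit of such measures with supports in a common compact set. Let $\cS$ be the convex cone of covariance tensors generated by $R\otimes R$, where $R\in\M$ has rank one. It is closed, as the generators of trace one form a compact set, and it contains the identity $\mathrm{Id}$.

\begin{theorem}\label{th:noise}
Let $\nu$ be a Young measure with barycenter $A$.
\begin{enumerate}
\item[(i)] If $\Sigma-s^2\mathrm{Id}\in\cS$ for some $s>0$, then $\nu*N(0,\Sigma)$ is attained. In particular, $\nu*N(0,s^2\mathrm{Id})$ is attained for every $s>0$.
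\item[(ii)] Suppose that $\supp\nu$ lies in the interior of $A+I_r$, and let $\beta_r$ be the uniform distribution on the vertices of this cube. Then $(1-\eps)\nu+\eps\beta_r$ is attained for every $\eps\in(0,1)$.
\item[(iii)] If $\nu$ is a laminate, then $\nu*\gamma_r$ is attained for every $r>0$.
\end{enumerate}
The maps in (ii) and (iii) are Lipschitz, and those in (i) belong to $W^{1,p}$ for all $p<\infty$.
\end{theorem}

\begin{proof}
The regularity of the maps is determined by the moments and supports of the laws. In each case we apply Theorem~\ref{th:criterion}; condition (c) will be evident.

(i) Let $U=\M$ and $\Sigma=s^2\mathrm{Id}+\sum_{i=1}^qR_i\otimes R_i$ with $R_i$ of rank one. For a standard normal variable $Z$, set $Z^k=Z$ on $\{|Z|\le k\}$ and $Z^k=\pm E[Z\,|\,Z>k]$ on $\{\pm Z>k\}$. Then $(Z^k)$ is a martingale of bounded symmetric variables which converges to $Z$ in $L^2$. Let $Y\sim\nu$, let $Z_1,\dots,Z_q$ be standard normal, and let $G$ be a matrix with standard normal entries, all of these being independent. Define $\nu_k$ as the law of
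\[
Y+sG^k+\sum_iZ_i^kR_i,
\]
where $G$ is truncated entrywise. Jensen's inequality, applied in one rank-one direction at a time, shows that $J_k$ is nondecreasing on $\cQ(\M)$. Together with Lemma~\ref{le:young}, it also shows that
\[
J_k(f)\ge E\big[f(Y+sG^k)-f(Y)\big]\ge0 .
\]
The law of an entry of $sG^k$ is a mixture of the uniform law on $[-sk,sk]$, with some weight $\eps_k>0$, and another symmetric law. Expand the product of these mixtures. Every term is a product of centered laws and contributes a nonnegative gap, and one term is $\eps_k^N\gamma_{sk}$. By Corollary~\ref{co:local},
\[
J_k(f)\ge c_k\,E\big[\,[f]_{Y+I_{sk/2}}\big]
\]
for some $c_k>0$. As $Y$ is bounded, any compact set is contained in $Y+I_{sk/2}$ almost surely once $k$ is large. This proves (b).

(ii) Let $U$ be the interior of $A+I_r$, let $r_k\uparrow r$, and set $\nu_k=(1-\eps)\nu+\eps\beta_{r_k}$. Separate convexity shows that $\int f\,d\beta_{r_k}$ is nondecreasing in $k$ and dominates the mean of $f$ over $A+I_{r_k}$. Hence (a) and (b) follow from Lemma~\ref{le:young} and Corollary~\ref{co:local}.

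(iii) Here the task is to find the right set $U$. Distances in $\M$ refer to the maximum norm. Let $\lambda_j\to\nu$ be laminates of finite order with uniformly bounded supports and barycenter $A$. Each $\lambda_j$ is the terminal law of a continuous martingale $X^j$ starting at $A$, which carries out the successive steps by running a one-dimensional Brownian motion along the corresponding segment until it reaches an endpoint. These martingales stay in a fixed compact set. If $F$ is rank-one convex near a compact set $W\ni A$, then $F(X^j)$ is a submartingale as long as $X^j$ remains in $W$.

Let $\Gamma$ be the set of all $B\in\M$ such that
\[
\limsup_jP\{X^j\mbox{ visits }V\}>0\quad\mbox{for every neighborhood $V$ of }B .
\]
Then $\Gamma$ is compact and contains $A$. For any $\delta>0$, a finite covering argument shows that the probability that $X^j$ reaches distance $\delta$ from $\Gamma$ tends to zero. Let $U$ be the connected component of $\Gamma+\operatorname{int}I_r$ containing $A$, and let $\Gamma_0=\Gamma\cap U$. Then $\Gamma_0$ is compact and $U=\Gamma_0+\operatorname{int}I_r$. Let $\tau_j$ be the first time at which $X^j$ has distance $\delta$ from $\Gamma_0$, where $0<\delta<r$. Since the paths are continuous, we have $P\{\tau_j<\infty\}\to0$. In particular, $\supp\nu\subseteq\Gamma_0$.

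Let $r_k\uparrow r$ and $\nu_k=\nu*\gamma_{r_k}$. These measures have compact support in $U$, and $J_k$ is nondecreasing on $\cQ(U)$ by separate convexity. Fix $k$, a point $B\in\Gamma_0$ and $r'\in(0,r_k)$. Choose $\delta>0$ with $r_k+\delta<r$ and $r'+\delta<r_k$. For $f\in\cQ(U)$, the function
\[
F(\xi)=\int f(\xi+\zeta)\,\gamma_{r_k}(d\zeta)
\]
is rank-one convex near $W=\Gamma_0+I_\delta$ and satisfies $F\ge f$ on $W$. Moreover, Corollary~\ref{co:local} gives $F-f\ge c[f]_{B+I_{r'}}$ on $B+I_\delta$. Let $\sigma_j$ be the minimum of $\tau_j$ and the hitting time of $B+I_\delta$. Optional sampling, first for $F$ and then for $f$, yields
\[
E[F(X^j_{\tau_j})]\ge E[F(X^j_{\sigma_j})]\ge f(A)+c\,[f]_{B+I_{r'}}\,P\{X^j_{\sigma_j}\in B+I_\delta\}.
\]
The left-hand side converges to $\int F\,d\nu=\int f\,d\nu_k$. The probability on the right has a positive upper limit because $B\in\Gamma$ and $P\{\tau_j<\infty\}\to0$. Thus $J_k(f)\ge c'[f]_{B+I_{r'}}$ with $c'>0$ independent of $f$. This completes the proof of (a). Every point of $U$ is interior to one of the cubes $B+I_{r'}$, so (b) follows from Lemma~\ref{le:chain}.
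\end{proof}

\section{Gaussian and Isometric Gradients}\label{se:examples}

For Gaussian laws, the quasiconvex functions can be eliminated from the statement. We write $\Sigma_{ia,jb}$ for the covariance of the entries $\xi_{ia}$ and $\xi_{jb}$.

\begin{corollary}\label{co:gauss}
If $N(A,\Sigma)$ is attained, then $\Sigma\in\cS$. If $\Sigma-s^2\mathrm{Id}\in\cS$ for some $s>0$, then $N(A,\Sigma)$ is attained. When $\min(m,n)\le2$ and $\Sigma$ is positive definite, $N(A,\Sigma)$ is attained if and only if
\begin{equation}\label{eq:symmetry}
\Sigma_{ia,jb}=\Sigma_{ib,ja}\quad\mbox{for all }i,j,a,b.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $\nu_u=N(A,\Sigma)$ and extend $\phi=u-Ax$ by zero. By Plancherel's theorem, $\Sigma=\int\nabla\phi\otimes\nabla\phi\,dx$ is a positive multiple of
\[
\int_{\R^n}\Big[\big(\operatorname{Re}\hat\phi(\zeta)\otimes\zeta\big)^{\otimes2}+\big(\operatorname{Im}\hat\phi(\zeta)\otimes\zeta\big)^{\otimes2}\Big]\,d\zeta ,
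\]
which belongs to $\cS$. The second claim is Theorem~\ref{th:noise}\,(i) with $\nu=\delta_A$.

All elements of $\cS$ satisfy \eqref{eq:symmetry}, which says that they annihilate the $2\times2$ minors. Conversely, let $\Sigma$ be positive definite and satisfy \eqref{eq:symmetry}. For small $s>0$, the same holds for $\Sigma'=\Sigma-s^2\mathrm{Id}$. If $\min(m,n)\le2$, every quadratic form which is nonnegative on rank-one matrices is the sum of a nonnegative form and a linear combination of $2\times2$ minors \cite[Theorem~5.25 and Lemma~5.27]{Dacorogna}. Thus $\Sigma'$ has a nonnegative pairing with all such forms, and $\Sigma'\in\cS$ by separation.
\end{proof}

For instance, in all dimensions there is a map vanishing on the boundary whose $mn$ partial derivatives are independent standard normal variables.

Maps with zero boundary values whose differential is an isometry almost everywhere are a basic product of convex integration \cite{Gromov,DM}. We show that the isometry can be made uniformly distributed. This law is carried by a submanifold, and the set $U$ is not a box.

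\begin{theorem}\label{th:haar}
Let $m\ge n$. There is a Lipschitz map $u:\bar D\to\R^m$, vanishing on $\partial D$, such that $\nabla u$ is uniformly distributed on $\{\xi\in\M:\xi^\top\xi=I_{n\times n}\}$. For $m=n$, the law of $\nabla u$ is the Haar measure of $O(n)$.
\end{theorem}

\begin{proof}
Let $U$ be the open unit ball of the operator norm $\|\cdot\|$. Let $\Theta$ and $\Psi$ be independent and Haar distributed on $O(m)$ and $O(n)$, and let $\Lambda=\diag(1,\dots,1)\in\M$. The target is the law of $\Theta\Lambda\Psi$. We define $\nu_k$ as the law of $t_k\Theta\Lambda\Psi$, where $t_k\uparrow1$. Given $f\in\cQ(U)$, the function $F(\xi)=E[f(\Theta\xi\Psi)]$ is rank-one convex on $U$ and depends only on the singular values of $\xi$. Convexity in each diagonal entry and invariance under sign changes imply
\begin{equation}\label{eq:isotropic}
F(\xi)\le F(t\Lambda)\quad\mbox{whenever }\|\xi\|\le t<1 .
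\end{equation}
As $J_k(f)=F(t_k\Lambda)-F(0)$, this proves (a), and (c) is clear.

To verify (b), let $K=\{\|\xi\|\le t\}$ with $t<1$, and choose $r>0$ such that $K+I_r\subset U$. Given $B\in K$, let $\pi_B$ be the law of the matrix obtained from a singular value decomposition of $B$ by attaching independent uniform signs to the singular values. Then $\pi_B$ is supported in $K$ and has barycenter $0$. It gives mass at least $2^{-n}$ to $B$, and $J_{\pi_B}\ge0$ on $\cR(U)$. By Corollary~\ref{co:local},
\[
J_{\pi_B*\gamma_r}(g)\ge2^{-n}c\,[g]_{B+I_{r/2}},\qquad g\in\cR(U).
\]
Cover $K$ by the interiors of finitely many cubes $B+I_{r/2}$ with $B\in K$, and let $\lambda$ be the average of the corresponding measures $\pi_B*\gamma_r$. As $K$ is connected, Lemma~\ref{le:chain} gives $J_\lambda(g)\ge c'[g]_K$ for all $g\in\cR(U)$.

We apply this to $g(\xi)=f(\Theta\xi\Psi)$. Both $K$ and $\cN$ are invariant under $\xi\mapsto\Theta\xi\Psi$, so $[g]_K=[f]_K$. Taking expectations and using \eqref{eq:isotropic}, we obtain
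\[
c'[f]_K\le\int F\,d\lambda-F(0)\le J_k(f)
\]
as soon as $\supp\lambda\subseteq\{\|\xi\|\le t_k\}$. Thus (b) holds and Theorem~\ref{th:criterion} applies.
\end{proof}

\section{Counterexamples}\label{se:counter}

We close by showing that the perturbations in Theorem~\ref{th:noise} and the nondegeneracy in Corollary~\ref{co:gauss} cannot be omitted. The obstruction is elementary and well known.

\begin{lemma}\label{le:obstruction}
Let $\nu$ be attained, $a\in\R^m$ and $b\in\R^n\setminus\{0\}$. If $a^\top\xi b$ is $\nu$-almost surely constant, then so is $a^\top\xi$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_u$ have barycenter $A$; the constant is then $a^\top Ab$. The function $a^\top(u-Ax)$, extended by zero, has compact support and vanishing derivative in direction $b$. Hence it is zero.
\end{proof}

\begin{example}
Let $R=a\otimes v\ne0$. The laminate $\frac12(\delta_R+\delta_{-R})$ is not attained, as we see by taking $b\perp v$ in Lemma~\ref{le:obstruction}. The same holds for its convolution with any centered law on $\{\xi:a^\top\xi b=0\}$. Thus, noise that fills a hyperplane of $\M$ is not sufficient in Theorem~\ref{th:noise}.
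\end{example}

\begin{example}
Let $m=n=2$ and let $Z_1,Z_2$ be independent standard normal variables. The matrices
\[
\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}Z_1&Z_2\\0&0\end{pmatrix}
\]
have degenerate covariances in $\cS$. The law of the first is not attained, by Lemma~\ref{le:obstruction}. The law of the second is attained, by Corollary~\ref{co:gauss} with $m=1$. Both behaviors therefore occur when Jensen's inequality is degenerate.
\end{example}

These examples do not satisfy \eqref{eq:regular}. We do not know whether a Young measure satisfying \eqref{eq:regular} can fail to be attained, nor whether Theorem~\ref{th:noise}\,(iii) extends to Young measures that are not laminates.

\end{document}
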